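# Exact beating dark-dark solitons and undamped Zitterbewegung in spin-orbit coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-band beating dark-dark solitons of a Raman spin-orbit coupled condensate have so far rested on a formal expansion and on finite-time simulations. We prove that they correspond to exact, smooth, time-periodic solutions of the full Gross-Pitaevskii equations on the whole line. Each solution is a localized core on a constant background, plus a tail that is exponentially small in the background amplitude, with an explicit exponent in the bound. For an upper-band background, with cross-repulsion at least as strong as self-repulsion, we also prove that the tail is generically nonzero. Solutions whose bright envelope is odd perform undamped Zitterbewegung for all time, while for an even envelope the total current vanishes exactly.

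## I. Introduction

Two-component Bose-Einstein condensates (BECs) support dark-bright solitons [1] and beating dark-dark solitons [2,3]. In the integrable Manakov model the latter are spin rotations of the former. The two densities then oscillate in opposite phase, and their sum does not oscillate.

Raman-induced spin-orbit coupling [4] breaks this rotation symmetry and splits the spectrum into two bands. Interference between the bands produces Zitterbewegung (ZB), an oscillation of the mean velocity. ZB has been observed in BECs, where it is damped as the two wave packets separate [5].

Achilleos, Frantzeskakis and Kevrekidis [6] proposed to bind the two packets in a soliton. They formally derived two coupled nonlinear Schrödinger (NLS) equations with unequal dispersion, computed four dark-bright branches, and simulated their beating up to $t\approx500$. The branches of the NLS system were then traced to Pöschl-Teller levels [7]. Exact beating solitons are known in limits that reduce to the Manakov model [8,9]. To our knowledge, it has remained open whether the states of Ref. [6] exist in the full equations.

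The obstacle is that the beating generates infinitely many harmonics inside the continuous spectrum. For Klein-Gordon equations this generically destroys small breathers [10,11] and leaves solutions with exponentially small tails [11–13]. From that work we take the use of $x$ as the evolution variable, the control of tails by a conserved spatial energy, and the use of analyticity to prove generic nonexistence. The present problem is a Schrödinger system on a nonzero background, and its resonant harmonics are coupled through that background at every $x$.

Let $\epsilon$ be the background amplitude. We establish three results for the full equations.

1. Every nondegenerate dark-bright profile gives an exact time-periodic solution, with a tail of size at most $Ce^{-c/\epsilon}$ (Theorem 1).
2. For the families of Ref. [6], the tail can vanish only at exceptional parameter values (Theorem 2).
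3. The parity rule for ZB is exact, and the ZB amplitude is explicit. Finite-energy solutions show the same oscillation for a time of order $\epsilon^{-3}$, compared with the NLS time $\epsilon^{-2}$ (Theorem 3).

Section II sets up the equations for the harmonics and corrects one coefficient of Ref. [6]. Section III constructs the solitons and treats their tails. Section IV deals with ZB, and Section V discusses what remains open.

## II. Model and analytical considerations

We use the model of Ref. [6] without a trap,

$$
i\partial_t\psi=\Big[-\tfrac12\partial_x^2+(\delta-ik_L\partial_x)\sigma_z+\Omega\sigma_x\Big]\psi
+\begin{pmatrix}(|\psi_\uparrow|^2+\beta|\psi_\downarrow|^2)\psi_\uparrow\\ (\beta|\psi_\uparrow|^2+|\psi_\downarrow|^2)\psi_\downarrow\end{pmatrix},\tag{1}
$$

with $\beta>0$ and $0<k_L<\sqrt\Omega$. A Galilean boost with velocity $-\delta/k_L$ removes $\delta$. Put

$$\kappa=k_L^2/\Omega\in(0,1),\qquad \lambda=\sqrt{2\kappa},\qquad g=2/(1+\beta).$$

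We measure time in units of $1/\Omega$ and length in units of $1/\sqrt{2\Omega}$. For a sign $s=\pm1$, write

$$\psi_\uparrow=\sqrt{g\Omega/2}\,(f_1+if_2),\qquad \psi_\downarrow=s\sqrt{g\Omega/2}\,(f_1-if_2).$$

Then Eq. (1) becomes

$$
i\partial_tf=Hf+N(f),\qquad H=-\partial_x^2+\lambda J\partial_x+sZ,\tag{2}
$$

where $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, $Z=\mathrm{diag}(1,-1)$, and

$$
N_1=(|f_1|^2+g|f_2|^2)f_1+(1-g)f_2^2\bar f_1 .\tag{3}
$$

The component $N_2$ follows by exchanging the indices, and $N$ is the gradient of a quartic polynomial.

The bands $k^2\pm\sqrt{1+2\kappa k^2}$ increase with $|k|$ from their edges $\pm1$. The background will occupy $f_1$, which lies in the upper band for $s=1$, as in Ref. [6], and in the lower band for $s=-1$.

We seek solutions of the form

$$
f=e^{-i\mu t}F(x,\omega t),\quad F(x,\theta)=\sum_{j\in\mathbb Z}F_j(x)e^{ij\theta},\quad \mu=s+\epsilon^2,\quad \omega=2s+\epsilon^2(1-\nu),\tag{4}
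$$

with a fixed $\nu<g$. Given an integer $n\ge0$, we call $F$ *symmetric* if

$$
F_j(x)\in\mathbb R^2,\qquad F_j(-x)=-(-1)^{nj}ZF_j(x).\tag{5}
$$

Both $H$ and $N$ preserve this class. The reality condition removes the two free phases. Equation (2) now reads

$$
(H-E_j)F_j+G_j(F)=0 .\tag{6}
$$

Here $E_0=s$, $E_1=-s$, and $E_j=\mu-j\omega$ for all other $j$. The term $G_j$ is the $j$th Fourier coefficient of $N(F)$ minus $\epsilon^2(\delta_{j0}+\nu\delta_{j1})F_j$. Thus $G$ is the gradient of a polynomial potential $\mathcal V$, and $G(\epsilon\Phi)=\epsilon^3\Gamma(\Phi)$ with $\Gamma$ independent of $\epsilon$.

At each $x$, we write $\|F\|_1$ and $\|F\|_2$ for the $\ell^1$ and $\ell^2$ norms in $j$, and

$$\|F\|_E^2=\sum_j\big(\langle j\rangle|F_j|^2+|F_j'|^2\big),\qquad \langle j\rangle=\max(1,|j|).$$

The norm $\|F\|_E$ controls $F$ in $H^{1/2}(d\theta)$, and hence in $L^6(d\theta)$. Constants $C$ are independent of small $\epsilon$.

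**The edge harmonics.** For $j=0$ set $(p,q)=(F_{0,1},F_{0,2})$ and $\sigma=s$. For $j=1$ set $(p,q)=(F_{1,2},-F_{1,1})$ and $\sigma=-s$. In both cases Eq. (6) is

$$
-p''+\lambda q'+G_p=0,\qquad -q''-\lambda p'-2\sigma q+G_q=0.\tag{7}
$$

Let $d=1+\sigma\kappa$ and $K=\lambda^2+2\sigma=2\sigma d$. In the coordinates

$$m=p'-\lambda q,\qquad w=q',\qquad z=q+\lambda m/K,\qquad P=p+\lambda w/K,$$

Eq. (7) takes the form

$$
P'=\frac md+\frac\lambda KG_q,\quad m'=G_p,\qquad z'=w+\frac\lambda KG_p,\quad w'=-Kz+G_q.\tag{8}
$$

The coordinates of $(F,F')$ therefore fall into three groups:

- *Slow:* $(P_j,m_j)$ for $j=0,1$.
- *Oscillatory*, denoted $F^c$: the pair $(z,w)$ with $\sigma=1$, and all harmonics with $E_j>2$.
- *Evanescent*, denoted $F^h$: the pair $(z,w)$ with $\sigma=-1$, and all harmonics with $E_j<-2$.

Consider the quadratic form

$$
h(F)=\frac12\sum_j\big[|F_j'|^2+F_j\cdot(E_j-sZ)F_j\big].
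$$

An edge harmonic contributes $m^2/(2d)+(w^2+Kz^2)/2$ to it. Since $J$ is antisymmetric, solutions of Eq. (6) with any source $G$ obey

$$
\frac{dh}{dx}=\sum_jF_j'\cdot G_j,\qquad h=h^c+h^h+\sum_{j=0,1}\frac{m_j^2}{2d_j}.\tag{9}
$$

Here $d_0=1+s\kappa$, $d_1=1-s\kappa$, and

$$C^{-1}|F^c|^2\le h^c\le C|F^c|^2,\qquad |h^h|\le C|F^h|^2,$$

in the norms induced by $\|\cdot\|_E$. The key property is that *all* resonant harmonics carry positive spatial energy.

**The envelope equations.** Put $X=\epsilon x$ and $U=\big(u(X),\,v(X)e^{i\theta}\big)$. Inserting $F=\epsilon U$ in the slow equations gives, to leading order,

$$
-d_0u''+(u^2+gv^2-1)u=0,\qquad -d_1v''+(gu^2+v^2-\nu)v=0.\tag{10}
$$

The ratio of cross- to self-phase modulation is $g=2/(1+\beta)$. In Ref. [6] this ratio is $1$, which is correct only for $\beta=1$.

A *profile* is a solution of Eq. (10) with $u$ odd, $v\not\equiv0$ of parity $(-1)^n$, and $(u,v)\to(1,0)$ as $X\to+\infty$. It is *nondegenerate* if the linearization

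$$
\mathcal L=-\mathsf D\partial_X^2+B,\quad \mathsf D=\mathrm{diag}(d_0,d_1),\quad
B=\begin{pmatrix}3u^2+gv^2-1&2guv\\2guv&gu^2+3v^2-\nu\end{pmatrix},\tag{11}
$$

has no decaying null vector with these parities. Note that $B(\pm\infty)=\mathrm{diag}(2,g-\nu)>0$.

## III. Beating dark-dark solitons

We first show that nondegenerate profiles exist. For $v=0$, Eq. (10) has the dark soliton $u_0=\tanh(X/\sqrt{2d_0})$. As noted in Ref. [7], $-d_1\partial_X^2+gu_0^2$ is a Pöschl-Teller operator. Its normalized eigenfunctions $\varphi_n$ have $n$ nodes, and their eigenvalues are

$$
\nu_n=g-\frac{d_1(\ell-n)^2}{2d_0},\qquad 0\le n<\ell,\qquad \ell(\ell+1)=\frac{2gd_0}{d_1},\quad \ell>0.\tag{12}
$$

For $g=s=1$ and $\kappa=0.8$ there are exactly four levels, matching the four branches of Ref. [6].

**Proposition.** *Let $\beta\ge1$ and $n<\ell$. A real-analytic branch of nondegenerate profiles, in which $v$ has $n$ nodes, bifurcates from $(u_0,0)$ and covers an interval $\nu_n<\nu<\nu_n^*$. For $n=0,1$ one can take $\nu_n^*=g$.*

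*Proof.* Here $g\le1$. On odd functions, $L_+=-d_0\partial_X^2+3u_0^2-1$ satisfies $L_+>2u_0^2$, because $L_+-2u_0^2$ annihilates $u_0$, which is positive for $X>0$.

Bifurcation from a simple eigenvalue [14] gives an analytic curve with $v=a\varphi_n+O(a^3)$ and $\nu=\nu_n+\nu^{(2)}a^2+O(a^4)$, where

$$\nu^{(2)}=\int\varphi_n^4-2g^2\int u_0\varphi_n^2\,r,\qquad r=L_+^{-1}(u_0\varphi_n^2).$$

The Cauchy-Schwarz inequality and $L_+>2u_0^2$ give $\int u_0\varphi_n^2r<\frac12\int\varphi_n^4$. Hence $\nu^{(2)}>0$. For small $a\ne0$ we thus have $d\nu/da\neq0$, so the profile is nondegenerate. Sturm theory gives the number of nodes.

Now let $n=0$ or $1$, and $\nu_n<\nu<g$. Minimize

$$\int_0^\infty\Big[d_0u'^2+d_1v'^2+\tfrac12(u^2+gv^2-1)^2+\tfrac12(1-g^2)v^4+(g-\nu)v^2\Big]dX$$

over $u,v\ge0$ with $u(0)=0$, and with $v(0)=0$ if $n=1$. All terms are nonnegative, so a minimizer exists by weak lower semicontinuity. It is not $(u_0,0)$, since $\varphi_n$ is a descent direction there. It is therefore a profile with $u,v>0$ on $X>0$.

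At such a profile, the quadratic form of $\mathcal L$ on $(u_1,v_1)$ is

$$\int_0^\infty\Big[d_0u^2\big((u_1/u)'\big)^2+d_1v^2\big((v_1/v)'\big)^2+2\big(u^2u_1^2+2guvu_1v_1+v^2v_1^2\big)\Big]dX .$$

It vanishes only if $u_1$ is a multiple of $u$. Decay then forces $u_1=0$, and so $v_1=0$. This proves nondegeneracy.

For uniqueness we use the argument of Ref. [15]. Let $(\tilde u,\tilde v)$ be a second positive profile, and set $\Delta_u=u^2-\tilde u^2$ and $\Delta_v=v^2-\tilde v^2$. Testing the equations with $\Delta_u/u$, $\Delta_u/\tilde u$, $\Delta_v/v$ and $\Delta_v/\tilde v$ gives

$$\int_0^\infty\Big[d_0(u^2+\tilde u^2)\Big(\frac{u'}u-\frac{\tilde u'}{\tilde u}\Big)^2+d_1(v^2+\tilde v^2)\Big(\frac{v'}v-\frac{\tilde v'}{\tilde v}\Big)^2+\Delta_u^2+2g\Delta_u\Delta_v+\Delta_v^2\Big]dX=0 .$$

So $u=\tilde u$, and then $v=\tilde v$. Positivity persists under continuation, because $u'(0)>0$ and $v$ is the lowest eigenfunction of its parity. The implicit function theorem therefore joins these profiles into one analytic branch, which includes the local one. ∎

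For $\beta<1$ the local argument still applies whenever $\nu^{(2)}\ne0$. For given $n$ and $\ell$, this excludes at most one value of $g$.

Two numbers determine the bound on the tail. The first, $b_*>0$, is the half-width of the largest strip $|\mathrm{Im}\,X|<b_*$ in which the profile is holomorphic. The second is the wave number at which the upper band reaches the energy $3$:

$$
k_*^2=3+\kappa-\sqrt{\kappa^2+6\kappa+1}<2 .\tag{13}
$$

**Theorem 1.** *Let $\beta>0$, $0<\kappa<1$ and $s=\pm1$. Let $(u,v)$ be a nondegenerate profile, and let $0<c<k_*b_*$. For every sufficiently small $\epsilon>0$, Eq. (2) has a smooth solution of the form (4) on the whole $(x,t)$ plane, with $F$ symmetric. There is also a symmetric function $F^a$, tending to $(\pm\epsilon,0)$ as $x\to\pm\infty$, such that*

$$
\sup_x\|F^a-\epsilon U\|_E\le C\epsilon^2,\qquad \sup_x\|F-F^a\|_E\le Ce^{-c/\epsilon}.\tag{14}
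$$

To leading order the densities are

$$|\psi_{\uparrow,\downarrow}|^2\approx g\Omega\,\epsilon^2\big[\tfrac12(u^2+v^2)\mp uv\sin\omega t\big],$$

so these are beating dark-dark solitons.

*Proof.* **Step 1: the localized core.** We remove the resonances with a frequency cutoff, a device also used for exponential averaging [16].

Choose $b<b_*$ and $k_1<k_2<k_*$ with $bk_1>c$. Let $\chi(k)$ be smooth and even, equal to $1$ for $|k|\le k_1$ and to $0$ for $|k|\ge k_2$. We solve

$$
(H-E_j)F_j^a+\chi(-i\partial_x)\,G_j(F^a)=0 .\tag{15}
$$

For $j\ne0,1$ we have $E_j=s(1-2j)+O(\epsilon^2\langle j\rangle)$. By Eq. (13), the symbol $H(k)-E_j$ then has an inverse of size $O(1/\langle j\rangle)$ on the support of $\chi$.

Put $F^a=\epsilon\Phi(X)$, and read $k$ as $-i\epsilon\partial_X$. Equation (15) follows from

$$
\begin{aligned}
\Phi_j&=-\epsilon^2\chi\,(H(k)-E_j)^{-1}\Gamma_j\qquad(j\ne0,1),\\
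\Phi_q&=\tilde\chi\,(k^2-2\sigma)^{-1}\big(\lambda\epsilon\,\partial_X\Phi_p-\epsilon^2\chi\Gamma_q\big),\\
d\,\partial_X^2\Phi_p&=a_1\Gamma_p+a_2\Gamma_q .
\end{aligned}\tag{16}
$$

The last two lines come from eliminating $q$ in Eq. (7), for each edge harmonic. The cutoff $\tilde\chi$ is even, equals $1$ on the support of $\chi$, and is supported in $k^2<2$. The symbols

$$a_1=d\chi\,\frac{k^2-2\sigma}{k^2-K},\qquad a_2=-\frac{i\lambda d\chi k}{k^2-K}$$

are smooth, with $a_1(0)=1$ and $a_2(0)=0$.

Let $\mathcal X^r$ be the space with norm

$$\|\phi\|_{\mathcal X^r}=\big\|(1+\xi^2)^{r/2}\cosh(b\xi)\hat\phi(\xi)\big\|_{H^1(d\xi)}.$$

Equivalently, $\phi$ is holomorphic for $|\mathrm{Im}\,X|<b$, and $(1+|X|^2)^{1/2}\phi$ is bounded in $H^r$ on horizontal lines. Hence $\mathcal X^1$ is an algebra. Bounded Lipschitz symbols act boundedly on each $\mathcal X^r$.

The profile converges exponentially to its limits on the real axis. By continuous dependence on initial data for Eq. (10), it does so in the closed strip as well.

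It follows that $\mathcal L:\mathcal X^2\to\mathcal X^0$ is a compact perturbation of the invertible operator $-\mathsf D\partial_X^2+B(\infty)$. By nondegeneracy, it is invertible on functions with the prescribed parities.

Write $\Phi=U+V$ with $V$ symmetric. Measure the two $p$ entries of $V$ in $\mathcal X^2$ and all other entries in $\mathcal X^1$, and sum over $j$ with weight $\langle j\rangle$. Then $V\mapsto\Gamma(U+V)$ is a bounded polynomial map into the corresponding sum of $\mathcal X^1$ spaces.

The operators $a_1-1$ and $a_2$ have norm $O(\epsilon)$ from $\mathcal X^1$ to $\mathcal X^0$. So Eq. (16) is an $O(\epsilon)$ perturbation of the system in which the non-$p$ entries vanish and $d\,\partial_X^2\Phi_p=\Gamma_p$. That system is solved by $V=0$. Its linearization there is block triangular, with invertible diagonal blocks given by the identity and $\mathcal L$.

The contraction principle gives a solution with $\|V\|\le C\epsilon$. The non-$p$ entries are band-limited, so their $x$ derivatives obey the same bound. This proves the first estimate in (14), as well as

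$$
\sup_x\|F^a-\epsilon U\|_1\le C\epsilon^2,\qquad \int\|\partial_xF^a\|_1\,dx\le C\epsilon .\tag{17}
$$

Iterating the first line of (16) shows that $F_j^a$ decays faster than any power of $j$.

The residual of $F^a$ in Eq. (6) is $R=\epsilon^3(1-\chi)\Gamma(\Phi)$. It contains only frequencies $|\xi|\ge k_1/\epsilon$, so

$$
\rho:=\sup_x\|R\|_2+\int\|R\|_2\,dx\le C\epsilon^2e^{-c/\epsilon},\qquad \sum_j\|R_j\|_{H^1(dx)}\le Ce^{-c/\epsilon}.\tag{18}
$$

**Step 2: a truncated problem for the tail.** Write $F=F^a+W$ and

$$G(F^a+W)=G(F^a)+G'(F^a)W+Q(W).$$

Let $\Pi$ be the projection onto $|j|\le j_0$, where $j_0\geq1$. For $0\le\tau\le1$ we consider symmetric $W=\Pi W$ on $|x|\le L$ solving

$$
(H-E_j)W_j+T_j=0,\qquad T=\Pi\big[G'(F^a)W+\tau Q(W)+\tau R\big].\tag{19}
$$

We turn this into a fixed-point problem for the pair $(W,W')$, treating the three groups of coordinates separately.

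*The oscillatory coordinates* are obtained by solving the initial value problem with $W^c(0)=0$.

*The evanescent coordinates* are the bounded solution on $\mathbb R$, with $T$ set to zero outside $[-L,L]$. To bound the Green's function, write

$$H-E_j=-(\partial_x-\lambda J/2)^2+r_j^2+sZ,\qquad r_j^2=|E_j|-\kappa/2>2 .$$

Without $sZ$, the kernel is $e^{\lambda Jx/2}e^{-r_j|x|}/(2r_j)$. The Neumann series in $sZ$ is dominated by the kernel of $(-\partial_x^2+r_j^2-1)^{-1}$. So the Green's function, measured in the $j$th term of $\|\cdot\|_E$, is at most $C\exp(-\langle j\rangle^{1/2}|x|/C)$. The same holds for the evanescent pair in Eq. (8), where $K<0$.

*The slow coordinates* $P=(P_0,P_1)$ and $M=(m_0,m_1)/\epsilon$ satisfy, by Eq. (8),

$$
\mathsf D\,\partial_XP-M=\frac{\sigma\lambda}{2\epsilon}T_q,\qquad \partial_XM-BP=\epsilon^{-2}T_p-BP .\tag{20}
$$

The solutions of the homogeneous left-hand side that decay as $X\to+\infty$ form a two-dimensional space. Nondegeneracy says that, at $X=0$, this space is transverse to the two-dimensional space of symmetric data. Variation of constants then gives a bounded inverse on bounded symmetric functions, and also in spaces with a small exponential weight. We apply this inverse to the right-hand side of (20), set to zero outside $|X|\le\epsilon L$.

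These three rules define a compact map on continuous symmetric functions on $[-L,L]$. Its fixed points solve Eq. (19).

**Step 3: a bound independent of $L$ and $j_0$.** Let $W$ be a fixed point with $\sup\|W\|_E\le\delta_0\epsilon$, where $\delta_0$ is a small constant. Put

$$\Lambda=\sup_{|x|\le L}\big(|W^c|+|W^h|+|P|+|M|\big).$$

The $L^6$ embedding gives

$$\|G'(F^a)W\|_2\le C\epsilon^2\Lambda,\qquad \|Q(W)\|_2\le C\delta_0\epsilon^2\Lambda .$$

The bound on the Green's function and Minkowski's inequality yield

$$
\sup|W^h|\le C(\epsilon^2\Lambda+\tau\rho).\tag{21}
$$

By (17), $G'(F^a)=G'(\epsilon U)+O(\epsilon^3)$. The block of $G'(\epsilon U)$ that maps $p$ entries to $p$ entries is exactly $\epsilon^2B$. The differences $p-P$ and all other entries of $W$ are bounded by $C(|W^c|+|W^h|+\epsilon|M|)$. Equation (20) therefore gives

$$
\sup(|P|+|M|)\le C\big[\sup|W^c|+\sup|W^h|+(\epsilon+\delta_0)\Lambda+\tau\rho/\epsilon^2\big].\tag{22}
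$$

It remains to bound $W^c$. Let $\mathcal V_\tau(x,W)$ be the quadratic part of the Taylor expansion of $\mathcal V(F^a+W)$ in $W$, plus $\tau$ times its cubic and quartic parts. Then $T=\Pi(\nabla_W\mathcal V_\tau+\tau R)$, and

$$|\mathcal V_\tau|\le C\epsilon^2\Lambda^2,\qquad |\partial_x\mathcal V_\tau|\le C\epsilon\,\|\partial_xF^a\|_1\Lambda^2,$$

where $\partial_x$ acts at fixed $W$. By Eq. (9), the relative energy $e=h(W)-\mathcal V_\tau$ obeys

$$
e'=\tau\sum_jW_j'\cdot R_j-\partial_x\mathcal V_\tau .\tag{23}
$$

By (17) and (18), the total variation of $e$ is at most $C(\epsilon^2\Lambda^2+\tau\rho\Lambda)$, whatever the value of $L$. Now use $W^c(0)=0$, the positivity of $h^c$, and $|m_j|\le\epsilon\Lambda$. We obtain

$$|W^c(x)|^2\le C\big(\epsilon^2\Lambda^2+\tau\rho\Lambda+\sup|W^h|^2\big).$$

With (21), this gives

$$
\sup|W^c|\le C(\epsilon\Lambda+\tau\rho/\epsilon).\tag{24}
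$$

Combining (21), (22) and (24) gives $\Lambda\le C(\epsilon+\delta_0)\Lambda+C\tau\rho/\epsilon^2$. For small $\delta_0$ and $\epsilon$, we conclude that

$$
\Lambda\le C\tau\rho/\epsilon^2\le C\tau e^{-c/\epsilon}.\tag{25}
$$

**Step 4: existence and smoothness.** By (25), no fixed point lies on the sphere $\sup\|W\|_E=\delta_0\epsilon$. At $\tau=0$ the map is linear and has only the fixed point $0$, so the Leray-Schauder degree is $\pm1$. Hence there is a fixed point at $\tau=1$.

Let $L,j_0\to\infty$. Each harmonic is bounded in $C^2$, so a diagonal subsequence converges in $C^1_{\rm loc}$, harmonic by harmonic. The embedding $H^{1/2}\subset L^6$ is compact, so the cubic terms converge too. The limit solves Eq. (6) on $\mathbb R$, satisfies (14), and has $W^c(0)=0$.

Finally, $F\in H^{1/2}(d\theta)$ implies $G\in H^r(d\theta)$ for all $r<1/2$. Duhamel's formula for the oscillatory harmonics and the Green's function for the evanescent ones each gain half a derivative in $\theta$. Their bounds grow at most polynomially in $x$, and the oscillatory data at $x=0$ are those of the smooth function $F^a$. Iteration gives smoothness in $\theta$, and Eq. (6) then gives smoothness in $x$. ∎

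We next show that the tail is not an artifact of the construction. Call a symmetric solution $F$ a *tail-free soliton near* $(u,v)$ if $(F,F')$ is continuous in the norm $\|\cdot\|_E$ and

$$\sup_x\|F-\epsilon U\|_E\le\tfrac12\delta_0\epsilon,\qquad \|F-(\epsilon,0)\|_E\to0\quad\text{as }x\to+\infty .$$

**Theorem 2.** *Let $s=1$ and $\beta\ge1$, and let $(\kappa_0,\nu_0)$ lie on a branch of the Proposition. There is a compact rectangle $I\times I'$ around this point such that the following holds for each sufficiently small $\epsilon$. For all but finitely many $\kappa\in I$, a tail-free soliton near the profile exists for at most finitely many $\nu\in I'$. At all other parameter values in the rectangle, the solution of Theorem 1 has a nonvanishing tail.*

*Proof.* Choose $I$ and $I'$ so small that, for each $\kappa\in I$, the branch is nondegenerate from its bifurcation point through $I'$. All constants below are uniform in $\kappa\in I$.

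**The half-line problem.** Consider Eq. (6) on $x\ge0$, with decay to the background. At $x=0$ we impose the parity conditions (5) on the slow and evanescent coordinates only. We divide $F$ by $\epsilon$, keep the scaling $M=m/\epsilon$, and measure the deviation $Y$ from the background by

$$\sum_j\sup_{X\ge0}e^{\eta\langle j\rangle^{1/2}X}|Y_j(X)| .$$

Here $|Y_j|$ is the size of the coordinates of the $j$th harmonic, weighted as in $\|\cdot\|_E$, and $\eta>0$ is small and fixed. Since $\langle j\rangle^{1/2}$ is subadditive, $\Gamma$ is a bounded polynomial map on this space.

Integrate the oscillatory equations inward from infinity. The source is $O(\epsilon^2)$ and the decay length is $O(1/\epsilon)$, so the result is $O(\epsilon)$. The Green's function, applied to the reflected source, makes the evanescent coordinates $O(\epsilon^2)$. The slow equations are Eq. (10) in first-order form, up to $O(\epsilon)$ terms and terms containing the other coordinates.

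These maps are holomorphic in $\nu$ on a complex neighborhood independent of $\epsilon$. Indeed, a complex change of $\nu$ changes the spatial exponents of the $j$th harmonic by $O(\epsilon^2\langle j\rangle^{1/2})$, which the weight absorbs. The half-line problem is thus a holomorphic $O(\epsilon)$ perturbation of the profile problem.

Near every nondegenerate profile it therefore has a locally unique solution $F^+$. This solution is analytic in $\nu$ and satisfies (17) on $x\ge0$.

Functions with only the harmonic $j=0$ form an invariant subspace. In it, the same argument gives a half-line dark soliton $F^d$ near $\epsilon u_0$, independent of $\nu$.

Near $\nu_n$, apply the Lyapunov-Schmidt reduction with amplitude $a=\int_0^\infty P_1\varphi_n\,dX$. The reduced equation vanishes at $a=0$, because $F^d$ is a solution for every $\nu$. After division by $a$, it is an $O(\epsilon)$ perturbation of an equation whose $\nu$ derivative is nonzero.

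So a curve of solutions leaves $F^d$, on an interval of $a$ independent of $\epsilon$. By local uniqueness it joins the family $F^+$. Hence $F^d$ and all $F^+$ with $\nu\in I'$ lie on one compact real-analytic arc.

**A tail-free soliton equals $F^+$.** Let $F$ be tail-free, and put $W=F-F^+$ on $x\ge0$. Estimates (21) and (22) hold with $\tau=1$ and $\rho=0$, using reflected sources.

Identity (23) also holds with infinitely many harmonics, because $W$ is $C^1$ in $L^2(d\theta)$ and continuous in $L^6(d\theta)$. Integrating it from infinity, where $e=0$, gives (24) with $\rho=0$. Thus $W=0$.

For a symmetric solution, $F_{0,2}$ is even. A tail-free soliton therefore requires

$$\Sigma:=\partial_xF^+_{0,2}(0)=0 .$$

**The obstruction does not vanish identically.** The number $\Sigma$ is analytic along the arc, so it has finitely many zeros unless it vanishes at $F^d$. It remains to study its value $\Sigma^d(\lambda)$ there.

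For small fixed $\epsilon$, the construction of $F^d$ works uniformly for $0\le\kappa\le\max I$. It is analytic in $\lambda$, since the weight absorbs a small imaginary part of $\sqrt K$. The second component of $F^d=(p,q)$ solves

$$-q''-\lambda p'-2q+(p^2+q^2-\epsilon^2)q=0 .$$

At $\lambda=0$ we have $q=0$ and $p=\epsilon\tanh\alpha x$, with $\alpha=\epsilon/\sqrt2$. The derivative $\dot q=\partial_\lambda q|_{\lambda=0}$ is a decaying solution of

$$-\dot q''-2\alpha^2\,\mathrm{sech}^2(\alpha x)\,\dot q-2\dot q=p' .$$

The homogeneous equation has the bounded even solution

$$\Xi=\sqrt2\cos\sqrt2x-\alpha\tanh(\alpha x)\sin\sqrt2x .$$

Green's identity and one integration by parts give

$$\sqrt2\,\dot q'(0)=\int_0^\infty\Xi\,p'\,dx=\frac{\epsilon\alpha}{\sqrt2}\int_0^\infty\mathrm{sech}^2(\alpha x)\cos\sqrt2x\,dx=\frac{\pi}{\sqrt2\,\sinh(\pi/\epsilon)} .$$

Therefore

$$
\frac{d\Sigma^d}{d\lambda}\Big|_{\lambda=0}=\frac{\pi}{2\sinh(\pi/\epsilon)}\ne0 .\tag{26}
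$$

By analyticity, $\Sigma^d$ vanishes for only finitely many $\kappa\in I$. ∎

The exponent $\pi$ in Eq. (26) equals $k_*b_*$ for the dark soliton at $\kappa=0$, in agreement with the bound of Theorem 1.

## IV. ZB oscillations

The spin density $|\psi_\uparrow|^2-|\psi_\downarrow|^2$ is proportional to $\rho_z=-2\,\mathrm{Im}(\bar f_1f_2)$. Because the background contains infinitely many atoms, we measure the spin and the particle current in a window:

$$
S_L(t)=\int_{-L}^L\rho_z\,dx,\qquad I_L(t)=\int_{-L}^L\big[2\,\mathrm{Im}(\bar f\cdot\partial_xf)+\lambda\rho_z\big]dx .
$$

The current $I_L$ is the mean velocity in the window times the number of atoms there. ZB is an oscillation of $I_L$.

**Theorem 3.** *Let $f$ be the solution of Theorem 1, and let $A=\int uv\,dX$.*

*(i) If $n$ is even, then $S_L=I_L=0$ for all $L$ and $t$. If $n$ is odd, both quantities change sign after half a period. For $\epsilon^{-2}\le L\le e^{c/(2\epsilon)}$,*

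$$
S_L=-2\epsilon A\sin\omega t+O(\epsilon^2),\qquad I_L=-2\lambda\epsilon A\sin\omega t+O(\epsilon^2),\tag{27}
$$

*where the errors are measured by their mean modulus over a period.*

*(ii) $A\ne0$ on the whole branch $n=1$ of the Proposition. On every other odd branch, $A\neq0$ except at isolated values of $\nu$.*

*(iii) Let $\tilde f$ solve Eq. (2) with $\|\tilde f(\cdot,0)-F^a(\cdot,0)\|_{H^1}\le e^{-c/\epsilon}$. There is a $c_1>0$ such that, for $|t|\le c_1\epsilon^{-3}$,*

$$\|\tilde f(\cdot,t)-e^{-i\mu t}F^a(\cdot,\omega t)\|_{H^1}\le e^{-c/(2\epsilon)} .$$

*On this time interval, Eq. (27) holds for $\tilde f$ at each $t$.*

*Proof.* (i) Condition (5) says that $F(x,\theta)=-ZF(-x,\theta+n\pi)$. Both integrands therefore change sign under $(x,\theta)\mapsto(-x,\theta+n\pi)$. This proves the exact statements.

For $F=\epsilon U$ we have $\rho_z=-2\epsilon^2uv\sin\theta$, which gives the leading term of (27). The part of this integral outside the window is exponentially small.

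Since $\int\|V\|_1dX\le C\epsilon$, replacing $\epsilon U$ by $F^a$ changes $S_L$ by $O(\epsilon^2)$. By (17), the momentum term of $F^a$ contributes $O(\epsilon^2)$ to $I_L$. By (14), the tail contributes at most $CL\epsilon e^{-c/\epsilon}$ in the mean.

(ii) For $n=1$, the product $uv$ has one sign. For general odd $n$, $A$ is analytic along the branch and equals $a\int u_0\varphi_n+O(a^3)$. It suffices to show that $\int u_0\varphi_n\neq0$.

Put $y=X/\sqrt{2d_0}$ and $\mathcal I_r=\int\varphi_n\tanh y\,\mathrm{sech}^ry\,dy$. Testing the Pöschl-Teller equation with $\tanh y\,\mathrm{sech}^ry$ gives

$$\big[r^2-(\ell-n)^2\big]\mathcal I_r=\big[(r+1)(r+2)-\ell(\ell+1)\big]\mathcal I_{r+2}.$$

Suppose that $\mathcal I_0=0$. If $\ell$ is not an odd integer, then $\mathcal I_r=0$ for all even $r\ge0$. The Weierstrass approximation theorem then forces $\varphi_n=0$.

If $\ell$ is an odd integer, then $\mathcal I_r=0$ for even $r\le\ell-1$. In this case $\varphi_n$ is itself a linear combination of the functions $\tanh y\,\mathrm{sech}^ry$ with even $r\le\ell-1$, so again $\varphi_n=0$. Both cases are impossible.

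(iii) We use the Gronwall argument for cubic equations [17], with the residual (18). Let $\Delta(t)$ be the $H^1$ norm in the statement. The group $e^{-iHt}$ is unitary on $H^1$, and $F^a$ and $\partial_xF^a$ are uniformly $O(\epsilon)$. As long as $\Delta\le\epsilon$, Duhamel's formula gives, for $t\ge0$,

$$\Delta(t)\le\Delta(0)+C\int_0^t\big(\epsilon^2\Delta+e^{-c/\epsilon}\big)dt' .$$

Negative times are treated in the same way. Hence

$$\Delta(t)\le C\epsilon^{-2}\exp\big(C\epsilon^2|t|-c/\epsilon\big),$$

which proves the bound for small $c_1$. The resulting change in $S_L$ and $I_L$ is at most $C\sqrt L\,\Delta$, which is exponentially small. ∎

In the units of Eq. (1), the ZB frequency of these solutions is exactly $\Omega\,[2+s\epsilon^2(1-\nu)]$.

## V. Discussion and conclusions

The beating dark-dark solitons proposed in Ref. [6] are the cores of exact time-periodic solutions of the spin-orbit coupled Gross-Pitaevskii equations. For $\beta\ge1$, this holds for the fundamental and twisted branches throughout $\nu_n<\nu<g$, and for every higher branch on an interval next to its bifurcation point. It also holds at any other nondegenerate profile. The twisted branch, and the higher odd branches apart from isolated frequencies, carry ZB that never decays.

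For these upper-band families, exact localization generically fails within the symmetric class. Theorem 1 therefore cannot, in general, be strengthened by setting the tail to zero.

Theorem 1 also covers a background in the lower band. There a twisted level exists when $g>(1+\kappa)/(1-\kappa)$, which requires $\beta<1$. This variant may be easier to observe, since condensates in the upper band decay by collisions [18].

Several questions remain open. We have not proved dynamical stability, and part (iii) of Theorem 3 allows only exponentially small perturbations. Theorem 2 shows that the tail is generically nonzero, but gives no lower bound on its size. Such a bound would require a Stokes constant, as in Ref. [11]. Finally, solitons that move relative to the background lose the reality condition (5), so their construction must also control the phase of the background.
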